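\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\ub}{\underline{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\supp}{\operatorname{supp}}

\title{Risk Aversion and the Efficiency of First-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much surplus a first-price auction can waste when bidders with independent private values are risk averse. Under risk neutrality, every equilibrium is known to attain a fraction $1-1/e^2\approx0.865$ of optimal welfare, and this is tight. We determine the tight guarantee when bidders share an arbitrary concave utility. It equals $1-\kappa\approx0.802$, where $\kappa$ is the supremum of an explicit integral over two parameters. Common risk aversion can therefore lower the worst-case efficiency of the auction. It cannot do so if relative risk aversion is increasing, and for each such utility we obtain the exact guarantee in closed form. When bidders differ in their attitudes toward risk, the guarantee falls to exactly $1-1/e$. The results allow arbitrary value distributions, mixed strategies, and any tie-breaking rule.
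\end{abstract}

\section{Introduction}\label{sec:intro}

Sealed bids are gambles. A bidder who shades her bid earns more when she wins, but she wins less often. Bidders who dislike this risk shade less, which is a classical reason for sellers to prefer first-price to second-price auctions. The first-price auction also has a classical defect. When values are drawn from different distributions, strong bidders shade more than weak ones, and the good may go to the wrong buyer \citep{Vickrey}.

For risk-neutral bidders, the size of this defect is now understood. \citet{JinLu} show that with independent private values every equilibrium attains at least $1-1/e^2$ of optimal welfare, and that no larger constant is valid. To our knowledge, no tight guarantee was known for risk-averse bidders. Even the direction of the effect is unclear. Risk aversion moves every bid toward its value, which suggests a better allocation. But it may move weak bidders further than strong ones.

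We set up the problem in Section~\ref{sec:env}. Each bidder draws a value independently from her own distribution. A winner with value $v$ who pays $b$ receives $u(v-b)$, where $u$ is concave, and a loser receives $u(0)=0$. Welfare is the expected value of the winner. We ask for the \emph{efficiency guarantee}, or price of anarchy: the smallest ratio of equilibrium welfare to optimal welfare, over all value distributions and all equilibria.

The analysis is organized around three questions. Which bidders can be displaced by rivals with lower values? How large can the resulting loss be? And which attitudes toward risk are responsible for it?

Section~\ref{sec:principle} answers the first question with a \emph{displacement principle}. A bidder can lose to a lower value only at bids where she is herself competing. At such bids, her incentives limit how often she is outbid, and the winner's incentives limit how low the winning value can be. These two limits reduce the welfare analysis of any equilibrium to a differential inequality in one variable.

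Section~\ref{sec:common} answers the second. Our main result is that the guarantee over all common concave utilities is exactly $1-\kappa$, where
\begin{equation}\label{eq:kappa}
\kappa:=\sup_{\gamma>0,\ 0<z<1}\ \int_z^1 e^{-(s-z)/\gamma}\,\frac{s}{s+\gamma}\,ds\ \approx\ 0.198 .
\end{equation}
This is a loss almost half again as large as the risk-neutral bound $1/e^2\approx0.135$. It is approached by utilities that are sharply concave over small gains and almost linear over large ones. Weak bidders then bid nearly their values, while a strong bidder continues to shade.

Sections~\ref{sec:statics} and~\ref{sec:hetero} answer the third. If the elasticity of $u$ is decreasing, as it is under constant absolute or constant relative risk aversion, the guarantee is at least the risk-neutral one, and we compute it exactly. If bidders have different utilities, the guarantee is $1-1/e$, the same as for risk-neutral bidders with arbitrarily correlated values. Table~\ref{tab:results} collects these results. Section~\ref{sec:conclusion} concludes, and the appendices contain the proofs not given in the text.

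\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Preferences & Exact guarantee & Source\\
\midrule
Risk neutral & $1-1/e^2\approx0.865$ & \citet{JinLu}\\
Common $u(x)=x^r$, $0<r<1$ & $1-r\exp\bigl(-2\sqrt{r/(1-r)}\,\arccos\sqrt r\bigr)$ & Theorem~\ref{thm:elastic}\\
Common constant absolute risk aversion & $1-1/e^2$ & Theorem~\ref{thm:elastic}\\
Worst common concave utility & $1-\kappa\approx0.802$ & Theorem~\ref{thm:main}\\
Bidder-specific concave utilities & $1-1/e\approx0.632$ & Theorem~\ref{thm:hetero}\\
\bottomrule
\end{tabular}
\caption{Efficiency of the first-price auction with independent private values.}
\label{tab:results}
\end{table}

\paragraph{Relation to the literature.}
The theory of auctions with risk-averse bidders has concentrated on revenue \citep{Holt,RileySamuelson,MaskinRiley84}. It mostly assumes identical bidders, for whom the symmetric equilibrium is efficient. Risk aversion is also a leading explanation of bidding in the laboratory \citep{CSW} and an object of structural estimation \citep{GPV}. We use the standard model of this literature, drop symmetry of the value distributions, and study the allocation.

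A second line of work bounds the inefficiency of equilibria. \citet{ST} prove a guarantee of $1-1/e$ for risk-neutral bidders, which is tight for correlated values \citep{Syrgkanis}. For independent values, \citet{HTW} raise it to $0.743$, and \citet{JinLu} find the exact constant. Recent papers vary the dependence among values \citep{Trivedi} or add budgets \citep{Kroll}. The closest work on risk aversion is \citet{KK}. They extend the smoothness method to risk-averse agents and obtain constant-factor bounds for a different objective, the sum of utilities and revenue. We measure surplus in money and obtain exact constants.

Our method builds on the short proof of the Jin--Lu theorem by \citet{CJLT}. From it we take the plan of accounting for losses by the level of the winning bid, the stochastic-dominance step that removes the conditioning on that level, and the use of a potential function. Their argument uses two monotonicity properties of the linear model: a surrogate inverse bid function is increasing, and the rate of loss is increasing in the displaced bidder's value. Neither is available for a general concave utility. Lemma~\ref{lem:displace} replaces the first, and most of the work in Proposition~\ref{prop:cert} goes into doing without the second. Our examples share with those of \citet{JinLu} the structure of one strong bidder facing many weak ones.

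\section{Environment}\label{sec:env}

A seller offers one good to $n\ge2$ bidders. Bidder $i$ has a private value $v_i\ge0$. Values are independent and have finite means. Their distributions are otherwise arbitrary: they may differ across bidders and may have atoms or gaps.

A bidder who wins and pays $b$ receives $u(v_i-b)$, and a bidder who loses receives zero. A \emph{utility} is a function $u$ with $u(0)=0$ and $u(x)<0$ for $x<0$, which is continuous, strictly increasing and concave on $[0,\infty)$ and differentiable on $(0,\infty)$. Until Section~\ref{sec:hetero}, all bidders have the same utility. We use ``increasing'' and ``decreasing'' in the weak sense, and write $a_+=\max\{a,0\}$.

\paragraph{Timing.}
Bidders learn their own values and simultaneously submit bids $b_i\ge0$. A highest bidder wins and pays her bid. Ties are broken by a fixed rule that may depend on the bids and on independent randomization.

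\subsection{Strategies}

A strategy for bidder $i$ is a joint distribution of $(v_i,b_i)$ with the given marginal on values. These pairs are independent across bidders. Let $B_i$ be the distribution function of $b_i$, and set
\[
G=\prod_i B_i,\qquad G_{-i}=\prod_{j\ne i}B_j,\qquad \ub=\inf\{t:G(t)>0\}.
\]
If bidder $i$ bids $b$, she wins with a probability $q_i(b)$ that lies between $G_{-i}(b-)$ and $G_{-i}(b)$.

\subsection{Equilibrium Concept}

\begin{definition}
A pair $(v,b)$ is \emph{optimal} for bidder $i$ if $b$ maximizes $u(v-b')\,q_i(b')$ over $b'\ge0$. A strategy profile is an \emph{equilibrium} if, for every $i$, the pair $(v_i,b_i)$ is optimal with probability one.
\end{definition}

A bidder can secure a nonnegative payoff by bidding zero. Hence an optimal pair with $q_i(b)>0$ has $v\ge b$. She can also bid just above any $t$, so every optimal pair satisfies
\begin{equation}\label{eq:dev}
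u(v-t)\,G_{-i}(t)\ \le\ u(v-b)\,q_i(b)\qquad\text{for all }t\in[0,v).
\end{equation}
In particular, $q_i(b)=G_{-i}(b)$ whenever $v>b$.

\subsection{Efficiency and Risk Attitudes}

Values are amounts of money and payments are transfers, so the efficient allocation gives the good to a bidder with the highest value.\footnote{The second-price auction attains this allocation in dominant strategies for any utilities. Our guarantees therefore also compare the two formats.} Write $v^*=\max_i v_i$, and let
\[
\OPT=\E[v^*],\qquad \Loss=\E[v^*-v_{\mathrm{winner}}].
\]
The \emph{efficiency guarantee} $\mathcal E(u)$ is the infimum of $1-\Loss/\OPT$ over all $n$, all value distributions with $\OPT>0$, and all equilibria. None of our results depends on the tie-breaking rule.

Preferences enter the analysis through
\[
h(x)=\frac{u(x)}{u'(x)},\qquad c(x)=h(x)-x\qquad(x>0),
\]
with $h(0)=c(0)=0$. The function $h$ is the \emph{fear of ruin} of \citet{AumannKurz}. We call $c$ the \emph{premium}. It vanishes under risk neutrality.

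Concavity gives three facts that we use throughout. First, $u(x')\ge u(x)+(x'-x)u'(x')$ for $0<x<x'$, so that
\begin{equation}\label{eq:slope}
h(x')\ge h(x)+(x'-x).
\end{equation}
Thus $c$ is continuous and increasing, and $h$ is a strictly increasing bijection of $[0,\infty)$. Second, $u(x)/u(x')\ge x/x'$ for $0<x\le x'$. Third, payoffs have the single-crossing property: for $s<t$,
\begin{equation}\label{eq:SC}
v\mapsto\frac{u(v-t)}{u(v-s)}\quad\text{is strictly increasing on }(t,\infty),
\end{equation}
because its logarithmic derivative is $1/h(v-t)-1/h(v-s)>0$.

\section{The Displacement Principle}\label{sec:principle}

How much can be lost when one bidder outbids another who values the good more? This section shows that the answer is controlled by a single function of the displaced bidder's margin, that is, her value minus the winning bid.

\begin{definition}
A \emph{certificate} for the value $v>0$ is a decreasing Lipschitz function $W:[0,v]\to[0,\infty)$ such that, for almost every $y$,
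\begin{equation}\label{eq:cert}
-W'(y)\ \ge\ \frac{x-m}{h(x)}-\frac{W(y)}{h(m)}\qquad\text{whenever }0<m\le x\le y .
\end{equation}
\end{definition}

\begin{theorem}[Displacement Principle]\label{thm:principle}
Suppose that every $v>0$ has a certificate with $W(0)\le\lambda v$. Then $\Loss\le\lambda\cdot\OPT$ in every equilibrium.
\end{theorem}

To read \eqref{eq:cert}, think of $x$ as the margin of the displaced bidder and of $m$ as the margin of the winner. A displacement destroys $x-m$, and it occurs at a rate of at most $1/h(x)$. To make the winner accept a margin as small as $m$, the distribution of the highest bid must rise at a rate of at least $1/h(m)$. This uses up probability that could otherwise support losses at lower bids, and $W$ is the price of that probability.

The proof has three parts. We first show that bids are sorted by value within each bidder. We then compare different bidders. Finally, we add up the losses.

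\subsection{Bid Monotonicity}

The first lemma collects regularity properties of the kind familiar from \citet{Lebrun} and \citet{MaskinRiley00}. Because we make no assumptions on the distributions, we prove them in Appendix~\ref{app:principle}.

\begin{lemma}\label{lem:regular}
The following hold in every equilibrium.
\begin{enumerate}[label=(\roman*),nosep]
\item If $(v,b)$ is optimal and $b>\ub$, then $v>b$.
\item If $(v,b)$ and $(v',b')$ are optimal for the same bidder, $b<b'$, and $\max\{v,b'\}>\ub$, then $v\le v'$.
\item Each $B_i$ is locally Lipschitz on $(\ub,\infty)$.
\item On the event that the highest bid equals $\ub$, the winner almost surely has the highest value.
\end{enumerate}
\end{lemma}

Call $t>\ub$ \emph{regular} if every $B_i$ is differentiable at $t$. Almost every $t>\ub$ is regular. At a regular $t$ with $G'(t)>0$, define $m(t)>0$ by
\begin{equation}\label{eq:m}
\frac{G'(t)}{G(t)}=\frac1{h(m(t))}.
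\end{equation}
If $(w,t)$ is optimal for bidder $j$ and $t$ is regular, her first-order condition reads
\begin{equation}\label{eq:foc}
\frac{G_{-j}'(t)}{G_{-j}(t)}=\frac1{h(w-t)}.
\end{equation}
This determines $w$ uniquely. The left side is at most $G'(t)/G(t)$, so $G'(t)>0$ and $w\ge t+m(t)$. Thus $m(t)$ is a lower bound on the margin of anyone who bids $t$.

\subsection{Who Can Be Displaced}

A bidder's first-order condition restricts her rivals only at bids that she makes. Across a gap in her support, she only knows that jumping is unprofitable, and her winning probability may rise steeply over part of the gap. The next lemma shows that she is never displaced there. Here the common utility is essential.

\begin{lemma}\label{lem:displace}
Let $t$ be regular. Suppose that $(w,t)$ is optimal for bidder $j$, that $(v,b)$ is optimal for bidder $i\ne j$, and that $b\le t$ and $v>w$. Then
\[
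\frac{G_{-i}'(t)}{G_{-i}(t)}\le\frac1{h(v-t)} .
\]
\end{lemma}

\begin{proof}
Note that $v>w>t>\ub$. Let $s$ be the largest point of $\{b\}\cup(\supp B_i\cap[b,t])$. We claim that
\begin{equation}\label{eq:content}
u(v-t')\,G_{-i}(t')\le u(v-s)\,G_{-i}(s)\qquad\text{for all }t'\in(s,v).
\end{equation}
If $s=b$, this follows from \eqref{eq:dev}. Otherwise, take optimal pairs $(v^k,b^k)$ for $i$ with $b<b^k\to s$. Lemma~\ref{lem:regular}(ii) gives $v^k\ge v$. For large $k$ we have $b^k<t'$, and \eqref{eq:dev} and \eqref{eq:SC} give
\[
u(v-t')\,G_{-i}(t')\le u(v-b^k)\,G_{-i}(b^k).
\]
Since $\limsup_k G_{-i}(b^k)\le G_{-i}(s)$, the claim follows.

Suppose that $s<t$. Then $B_i(s)=B_i(t)$, so \eqref{eq:content} yields $u(v-t)G(t)\le u(v-s)G(s)$. For bidder $j$, \eqref{eq:dev} gives $u(w-s)G_{-j}(s)\le u(w-t)G_{-j}(t)$. Multiplying by $B_j(s)\le B_j(t)$ and combining, we obtain
\[
\frac{u(v-t)}{u(v-s)}\le\frac{G(s)}{G(t)}\le\frac{u(w-t)}{u(w-s)} .
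\]
This contradicts \eqref{eq:SC}, because $v>w$. Hence $s=t$, and the lemma follows by letting $t'\downarrow t$ in \eqref{eq:content}.
\end{proof}

\subsection{From Displacement to Welfare}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
For regular $t$, let
\[
R(v,t)=\max_{m(t)\le x\le v-t}\frac{x-m(t)}{h(x)},
\]
with $R(v,t)=0$ if $G'(t)=0$ or the range of $x$ is empty. This function is increasing in $v$.

Let $w_j(t)$ be the value with which $j$ bids $t$. By \eqref{eq:foc}, it is well defined for almost every $t$ with $B_j'(t)>0$. Bidder $j$ wins with the bid $t$ with density $B_j'(t)G_{-j}(t)$. Parts (iii) and (iv) of Lemma~\ref{lem:regular} therefore give
\[
\Loss=\int_{\ub}^\infty G(t)\ \E\Bigl[\,\sum_j\frac{B_j'(t)}{B_j(t)}\Bigl(\max_{k\ne j}v_k-w_j(t)\Bigr)_+\ \Big|\ b_1,\dots,b_n\le t\Bigr]\,dt .
\]
Fix $t$ and a profile of optimal pairs with all bids below $t$. Let $i$ be a bidder with the highest value $v^*$. The term $j=i$ vanishes by Lemma~\ref{lem:regular}(ii). If some other term is positive, Lemma~\ref{lem:displace} applies. Since $w_j(t)\ge t+m(t)$ for each $j$, the sum is then at most
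\[
\bigl(v^*-t-m(t)\bigr)\frac{G_{-i}'(t)}{G_{-i}(t)}\ \le\ \frac{v^*-t-m(t)}{h(v^*-t)}\ \le\ R(v^*,t).
\]

By Lemma~\ref{lem:regular}(ii), conditioning on $b_k\le t$ lowers $v_k$ in the sense of first-order stochastic dominance. The bidders remain independent under this conditioning, and $R$ is increasing in its first argument. We may therefore drop the conditioning:
\[
\Loss\le\E\int_{\ub}^\infty G(t)\,R(v^*,t)\,dt .
\]

Now fix $v>\ub$ and a certificate $W$ for $v$. By \eqref{eq:cert} and \eqref{eq:m}, for almost every $t\in(\ub,v)$,
\[
\frac{d}{dt}\bigl[G(t)W(v-t)\bigr]=-G(t)W'(v-t)+G'(t)W(v-t)\ \ge\ G(t)R(v,t).
\]
Also, $R(v,t)=0$ for $t\ge v$. Integrating gives $\int G(t)R(v,t)\,dt\le W(0)\le\lambda v$. Taking the expectation at $v=v^*$ completes the proof.
\end{proof}

\section{The Guarantee Under a Common Utility}\label{sec:common}

We now determine the worst case over all utilities.

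\begin{theorem}[Exact Guarantee]\label{thm:main}
With $\kappa$ as in \eqref{eq:kappa},
\[
\inf_u\ \mathcal E(u)=1-\kappa .
\]
The infimum is the same over smooth utilities with decreasing absolute risk aversion.
\end{theorem}

The constant satisfies $0.197<\kappa\le e^{-\pi/2}<0.208$, and the proof uses only these bounds. Numerically, the supremum in \eqref{eq:kappa} is about $0.1982$, at $\gamma\approx0.63$ and $z\approx0.29$.

We proceed in three steps. First, we construct a family of equilibria that is valid for any utility. Second, we choose a utility for which their loss approaches $\kappa$. Third, we show that every utility has certificates at that level.

\subsection{One Strong Bidder and Many Weak Ones}

\begin{lemma}\label{lem:example}
Fix a utility and numbers $0<\eta<\bar t<v$. Let $\mu:[\eta,\bar t]\to(0,\infty)$ be continuous, with $t+\mu(t)$ increasing and at most $v$. Put $\Gamma(t)=\exp\bigl(-\int_t^{\bar t}ds/h(\mu(s))\bigr)$. Then there is a sequence of markets and equilibria with $\OPT=v$ and
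\[
\Loss\ \longrightarrow\ \int_\eta^{\bar t}\Gamma(t)\,\frac{v-t-\mu(t)}{h(v-t)}\,dt .
\]
\end{lemma}

\begin{proof}
Let $L(t)=u(v-\bar t)/u(v-t)$ for $t\in[0,\bar t]$. There are $k$ weak bidders, each with bid distribution $L^{1/k}$. A weak bidder who bids $t>\eta$ has value $t+\mu(t)$, and one who bids at most $\eta$ has value $\eta$.\footnote{These low types never win. They keep the strong bidder from undercutting $\eta$ without any appeal to tie-breaking, as in \citet{Blume}.} A strong bidder has value $v$. Her bid distribution is $B=\Gamma/L^{(k-1)/k}$ on $[\eta,\bar t]$, with no mass below $\eta$. This is a distribution function because $B(\bar t)=1$ and
\[
(\log B)'(t)=\frac1{h(\mu(t))}-\frac{k-1}{k}\cdot\frac1{h(v-t)}\ge0 .
\]

The strong bidder earns $u(v-\bar t)$ from every bid in $(0,\bar t]$, and no more from any other bid. A weak bidder wins with probability $\Gamma(s)$ at $s\in(\eta,\bar t]$, with probability at most $\Gamma(\eta)$ at $\eta$, and never below $\eta$. The value $\eta$ therefore cannot earn a positive payoff. For the value $w=t+\mu(t)$, the derivative of $\log[u(w-s)\Gamma(s)]$ in $s$ has the sign of $w-s-\mu(s)$. So $s=t$ is optimal, and the profile is an equilibrium.

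The strong bidder always has the highest value. A weak bidder wins at $t>\eta$ with density $B(t)L'(t)=\Gamma(t)L(t)^{1/k}/h(v-t)$, and the loss is then $v-t-\mu(t)$. Let $k\to\infty$.
\end{proof}

\subsection{The Worst Utility}

Fix $\gamma>0$ and $z\in(0,1)$, and consider
\[
u_\varepsilon(x)=x+\gamma\bigl(1-e^{-x/\varepsilon}\bigr).
\]
This is a linear-plus-exponential utility \citep{Bell}. It is smooth and has decreasing absolute risk aversion. As $\varepsilon\downarrow0$, its fear of ruin $h_\varepsilon(x)$ tends to $x+\gamma$ for every $x>0$. In the limit, a bidder behaves as if winning at any positive margin carried a prize of $\gamma$.

Apply Lemma~\ref{lem:example} with $v=1$, $\bar t=1-z$, and the constant margin $\mu=h_\varepsilon^{-1}(\gamma)$, which tends to zero with $\varepsilon$. Then $\Gamma(t)=e^{-(\bar t-t)/\gamma}$. As $\varepsilon\downarrow0$ and then $\eta\downarrow0$, the loss tends to
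\[
\int_0^{1-z}e^{-(1-z-t)/\gamma}\,\frac{1-t}{1-t+\gamma}\,dt=\int_z^1e^{-(s-z)/\gamma}\,\frac{s}{s+\gamma}\,ds .
\]
Hence $\inf_u\mathcal E(u)\le1-\kappa$.

The example shows why risk aversion can hurt. A risk-neutral weak bidder keeps a substantial margin, so her value is well above her bid and displacing the strong bidder destroys little. Here the weak bidders bid almost their entire values. The strong bidder operates where utility is nearly linear, and she still gambles on low bids.

\subsection{Certificates for Every Utility}

The example has a constant premium. The converse must show that no increasing premium does worse.

\begin{proposition}\label{prop:cert}
For every utility and every $v>0$, there is a certificate with $W(0)\le\kappa v$.
\end{proposition}

We outline the argument here, taking $v=1$, and give the proof in Appendix~\ref{app:common}. For $\gamma>0$, define
\begin{equation}\label{eq:V}
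I_\gamma(z)=\int_z^1e^{-(s-z)/\gamma}\frac{s}{s+\gamma}\,ds,\qquad
V_\gamma(z)=\max\{I_\gamma(z'):z_+\le z'\le1\},
\end{equation}
the latter for $z\in(-\gamma,1]$. Then $V_\gamma\le\kappa$, and for $\gamma\ge9/20$ the function $V_\gamma$ satisfies \eqref{eq:cert} for the constant premium $\gamma$.

Given a general premium, choose a threshold $x_0$ and let $\gamma=c(x_0)$. Suppose the two margins in \eqref{eq:cert} lie on opposite sides of the threshold, so that $m\le x_0\le x$. Then $h(x)\ge x+\gamma$ and $h(m)\le m+\gamma$. Both inequalities go in the right direction, so the constant premium is at least as harmful as the true one.

Two configurations remain. If both margins exceed $x_0$, the winner's value is high and little is destroyed. Choosing $x_0$ so that $x_0\,c(x_0)=1/6$ makes this precise. If both margins are below $x_0$, the displaced bidder may have a much smaller premium than $\gamma$, and \eqref{eq:cert} can fail near $y=1$. But in that case winners with very small margins also have a small premium, and sustaining such margins uses up probability quickly. We trade one effect against the other by shifting $V_\gamma$ slightly. Very small and very large premiums are handled by separate certificates, which have room to spare.

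Theorem~\ref{thm:principle} and Proposition~\ref{prop:cert} give $\mathcal E(u)\ge1-\kappa$ for every $u$. Together with the example, this proves Theorem~\ref{thm:main}.

\section{Comparative Statics in Risk Aversion}\label{sec:statics}

The worst utility is far more concave over small gains than over large ones. We now show that some feature of this kind is necessary for risk aversion to lower the guarantee. Let $\epsilon(x)=xu'(x)/u(x)\in(0,1]$ be the elasticity of utility, and define
\[
\Lambda(r)=r\exp\Bigl(-2\sqrt{\tfrac{r}{1-r}}\,\arccos\sqrt r\Bigr)\quad(0<r<1),\qquad \Lambda(1)=e^{-2}.
\]

\begin{theorem}[Decreasing Elasticity]\label{thm:elastic}
Suppose that $\epsilon$ is decreasing, and let $r=\lim_{x\downarrow0}\epsilon(x)$. Then
\[
\mathcal E(u)=1-\Lambda(r)\ \ge\ 1-e^{-2}.
\]
The hypothesis holds whenever $u$ is twice continuously differentiable on $(0,\infty)$ and its relative risk aversion $-xu''(x)/u'(x)$ is increasing.
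\end{theorem}

The theorem covers the specifications most often used in applications. For $u(x)=x^r$ the elasticity is constant. The guarantee is then $1-\tfrac12e^{-\pi/2}\approx0.896$ at $r=1/2$, and it tends to one as $r\downarrow0$. Under constant absolute risk aversion, or constant relative risk aversion over final wealth with positive initial wealth, $r=1$. The guarantee is then exactly $1-1/e^2$, because such bidders are nearly risk neutral at small stakes. Linear utility recovers the theorem of \citet{JinLu}.

The reason is that decreasing elasticity restrains the right bidder. The displaced bidder has the larger margin, so she is the more cautious of the two. The proof is in Appendix~\ref{app:statics}.

\section{Discussion: Heterogeneous Risk Attitudes}\label{sec:hetero}

Experimental work often lets risk aversion vary across bidders \citep{CSW}. Suppose now that bidder $i$ has her own utility $u_i$. Lemma~\ref{lem:displace} no longer applies, since a cautious bidder with a low value can outbid a bold rival anywhere.

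\begin{theorem}[Heterogeneous Bidders]\label{thm:hetero}
With bidder-specific utilities, every equilibrium satisfies $\Loss\le\OPT/e$. The constant $1/e$ cannot be improved, even with three bidders whose utilities are power functions.
\end{theorem}

For risk-neutral bidders, a loss of $1/e$ requires correlated values: in the example of \citet{Syrgkanis}, two weak bidders share a random value and compete away their margin. Extreme risk aversion produces the same behavior without any correlation. The improvement from $1-1/e$ to $1-1/e^2$ that independence delivers thus depends on bidders having similar preferences. Appendix~\ref{app:hetero} gives the proof.

\section{Concluding Remarks}\label{sec:conclusion}

Risk aversion has a bounded effect on the efficiency of first-price auctions, and the bound can be found exactly. With a common utility and independent values, an equilibrium wastes at most about a fifth of the surplus. The standard parametric utilities do no worse than risk neutrality. Larger losses require that caution be concentrated on small margins, or on particular bidders.

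Several questions remain open. For an individual utility whose elasticity is not decreasing, Theorem~\ref{thm:principle} and Lemma~\ref{lem:example} bound $\mathcal E(u)$ from both sides, but we do not know whether the bounds always meet. We also do not know how the guarantee moves toward $1-1/e$ as risk attitudes become gradually more dispersed.

\begin{thebibliography}{99}\small
\bibitem[Aumann and Kurz(1977)]{AumannKurz} Aumann, R.~J., and M.~Kurz. 1977. ``Power and Taxes.'' \emph{Econometrica} 45(5).
\bibitem[Bell(1988)]{Bell} Bell, D.~E. 1988. ``One-Switch Utility Functions and a Measure of Risk.'' \emph{Management Science} 34(12).
\bibitem[Blume(2003)]{Blume} Blume, A. 2003. ``Bertrand without Fudge.'' \emph{Economics Letters} 78(2).
\bibitem[Chen et~al.(2026)]{CJLT} Chen, Z., Y.~Jin, P.~Lu, and Z.~G. Tang. 2026. ``The Price of Anarchy for First-Price Auctions: A Short Proof of the $1-1/e^2$ Lower Bound.'' arXiv:2612.20236.
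\bibitem[Cox et~al.(1988)]{CSW} Cox, J.~C., V.~L. Smith, and J.~M. Walker. 1988. ``Theory and Individual Behavior of First-Price Auctions.'' \emph{Journal of Risk and Uncertainty} 1(1).
\bibitem[Guerre et~al.(2009)]{GPV} Guerre, E., I.~Perrigne, and Q.~Vuong. 2009. ``Nonparametric Identification of Risk Aversion in First-Price Auctions under Exclusion Restrictions.'' \emph{Econometrica} 77(4).
\bibitem[Holt(1980)]{Holt} Holt, C.~A. 1980. ``Competitive Bidding for Contracts under Alternative Auction Procedures.'' \emph{Journal of Political Economy} 88(3).
\bibitem[Hoy et~al.(2018)]{HTW} Hoy, D., S.~Taggart, and Z.~Wang. 2018. ``A Tighter Welfare Guarantee for First-Price Auctions.'' \emph{STOC}, 132--137.
\bibitem[Jin and Lu(2023)]{JinLu} Jin, Y., and P.~Lu. 2023. ``First Price Auction Is $1-1/e^2$ Efficient.'' \emph{Journal of the ACM} 70(5), 36:1--36:86.
\bibitem[Kesselheim and Kodric(2018)]{KK} Kesselheim, T., and B.~Kodric. 2018. ``Price of Anarchy for Mechanisms with Risk-Averse Agents.'' \emph{ICALP}.
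\bibitem[Kroll et~al.(2026)]{Kroll} Kroll, T., G.~Sch\"afer, and A.~Tsikiridis. 2026. ``Tight Liquid Welfare Guarantees for Auctions with Budgets.'' arXiv:2609.39532.
\bibitem[Lebrun(1999)]{Lebrun} Lebrun, B. 1999. ``First Price Auctions in the Asymmetric $N$ Bidder Case.'' \emph{International Economic Review} 40(1).
\bibitem[Maskin and Riley(1984)]{MaskinRiley84} Maskin, E., and J.~Riley. 1984. ``Optimal Auctions with Risk Averse Buyers.'' \emph{Econometrica} 52(6).
\bibitem[Maskin and Riley(2000)]{MaskinRiley00} Maskin, E., and J.~Riley. 2000. ``Equilibrium in Sealed High Bid Auctions.'' \emph{Review of Economic Studies} 67(3).
\bibitem[Riley and Samuelson(1981)]{RileySamuelson} Riley, J.~G., and W.~F. Samuelson. 1981. ``Optimal Auctions.'' \emph{American Economic Review} 71(3).
\bibitem[Syrgkanis(2014)]{Syrgkanis} Syrgkanis, V. 2014. \emph{Efficiency of Mechanisms in Complex Markets}. PhD thesis, Cornell University.
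\bibitem[Syrgkanis and Tardos(2013)]{ST} Syrgkanis, V., and \'E.~Tardos. 2013. ``Composable and Efficient Mechanisms.'' \emph{STOC}, 211--220.
\bibitem[Trivedi et~al.(2026)]{Trivedi} Trivedi, S., J.~Eisenstein, A.~Agarwal, I.~Gemp, M.~Kaisers, and A.~Fisch. 2026. ``Price of Anarchy of First-Price Auctions in Agentic Markets.'' arXiv:2610.20587.
\bibitem[Vickrey(1961)]{Vickrey} Vickrey, W. 1961. ``Counterspeculation, Auctions, and Competitive Sealed Tenders.'' \emph{Journal of Finance} 16(1), 8--37.
\end{thebibliography}

\appendix

\section{Omitted proofs for Section~\ref{sec:principle}}\label{app:principle}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
\emph{(i)} If $b>\ub$, then $q_i(b)>0$ and so $v\ge b$. For $t\in(\ub,b)$, \eqref{eq:dev} gives
\[
u(v-b)\ge u(b-t)G(t)>0 .
\]
This also shows more. For every compact $J\subset(\ub,\infty)$ there is $\theta>0$ such that all optimal pairs with $b\in J$ have $v-b\ge\theta$.

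\emph{(ii)} If $v\le\ub<b'$, then $v<b'<v'$ by (i). Suppose instead that $v>\ub$. Then $(v,b)$ earns a positive payoff, so $q_i(b')\ge q_i(b)>0$ and $v'\ge b'$. The value $v'$ could earn a positive payoff by bidding $b$, so in fact $v'>b'$. If $v>v'$, optimality of the two pairs gives
\[
\frac{u(v'-b')}{u(v'-b)}\ge\frac{q_i(b)}{q_i(b')}\ge\frac{u(v-b')}{u(v-b)},
\]
contradicting \eqref{eq:SC}.

\emph{(iii)} We first exclude atoms. Suppose that $B_k$ has an atom at $s>\ub$. If another bidder also has an atom there, a tie at the top occurs with positive probability. Some bidder $j$ with an atom at $s$ then has $q_j(s)<G_{-j}(s)$, contrary to (i) and \eqref{eq:dev}. So the other distributions are continuous at $s$.

Take $j\ne k$, an optimal pair $(v,b)$ for $j$ with $b\in(s-\varepsilon,s)$, and $\varepsilon<\theta$, where $\theta$ is the margin bound for a neighborhood of $s$. By \eqref{eq:dev} and concavity,
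\[
\frac{G_{-j}(s-)}{G_{-j}(s)}\ge\frac{u(v-s)}{u(v-b)}\ge\frac{v-s}{v-b}\ge1-\frac\varepsilon\theta .
\]
The left side is below one because of $k$'s atom, so no such pair exists when $\varepsilon$ is small. Hence $G_{-k}$ is constant on $(s-\varepsilon,s]$, and $k$ gains by lowering her bid. This is a contradiction.

Next, every point of $\supp B_k$ above $\ub$ lies in the support of some other bidder. Otherwise $G_{-k}$ would be constant near that point, and $k$ could profitably lower her bids there.

Fix a compact interval $J\subset(\ub,\infty)$ with margin bound $\theta$. If $b\in J$ is an optimal bid of $j$ and $0<t-b<\theta/2$, then \eqref{eq:dev} and concavity give
\[
G_{-j}(t)\le G_{-j}(b)\bigl(1+2(t-b)/\theta\bigr).
\]
By continuity, this holds for every $b\in\supp B_j$ in the interior of $J$. It implies $B_k(t)-B_k(b)\le2(t-b)/\theta$ for each $k\ne j$.

Now let $s<t$ be interior points of $J$ with $t-s<\theta/2$ and $B_k(s)<B_k(t)$. Let $b$ be the first point of $\supp B_k$ in $[s,t]$. Then $B_k(b)=B_k(s)$, and $b\in\supp B_j$ for some $j\ne k$. Thus $B_k(t)-B_k(s)\le2(t-s)/\theta$.

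\emph{(iv)} Consider a bidder with $v_i>\ub$ and $b_i\le\ub$. Her payoff is positive, so $G_{-i}(b_i)>0$. Almost surely $B_i(b_i)>0$ as well, so $G(b_i)>0$ and $b_i=\ub$. By \eqref{eq:dev}, $q_i(\ub)=G_{-i}(\ub)$. She therefore almost surely wins when the highest bid is $\ub$. On that event every loser has a value of at most $\ub$, while the winner's value is almost surely at least her bid.
\end{proof}

\section{Omitted proofs for Section~\ref{sec:common}}\label{app:common}

We repeatedly use an elementary fact. For $\ell>0$ and $W\ge0$,
\begin{equation}\label{eq:free}
\sup_{g>0}\Bigl[\frac{\ell}{\ell+g}-\frac Wg\Bigr]=\Bigl(1-\sqrt{W/\ell}\Bigr)_+^2 .
\end{equation}
The bracket increases in $g$ while $g/(\ell+g)\le\sqrt{W/\ell}$, and decreases afterward.

\subsection{Two benchmark solutions}

The first benchmark corresponds to power utility. For $r=1$ it is a reparametrization of the potential in \citet{CJLT}.

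\begin{lemma}\label{lem:power}
For $r\in(0,1]$ and $v>0$, there is a decreasing Lipschitz function $P_{r,v}$ on $[0,v]$ with $P_{r,v}(v)=0$, $P_{r,v}(0)=\Lambda(r)v$, and
\[
-P_{r,v}'(y)=r\Bigl(1-2\sqrt{P_{r,v}(y)/y}\Bigr)_+ .
\]
\end{lemma}

\begin{proof}
For $\xi\in[0,1/2]$, let
\[
y(\xi)=v\exp\Bigl(-\int_0^\xi\frac{2s\,ds}{s^2-2rs+r}\Bigr),\qquad P_{r,v}(y(\xi))=\xi^2y(\xi),
\]
and keep $P_{r,v}$ constant on $[0,y(1/2)]$. Along the curve,
\[
P_{r,v}'=\xi^2-(\xi^2-2r\xi+r)=-r(1-2\xi),
\]
as required. For $r<1$, the integral over $[0,1/2]$ equals
\[
\log\frac1{4r}+2\sqrt{\frac r{1-r}}\Bigl[\arctan\frac{1/2-r}{\sqrt{r(1-r)}}+\arctan\sqrt{\frac r{1-r}}\Bigr].
\]
With $r=\sin^2\vartheta$, the bracket is $(\pi/2-2\vartheta)+\vartheta=\arccos\sqrt r$. For $r=1$, the integral is $2-\log4$. In both cases $y(1/2)/4=\Lambda(r)v$.
\end{proof}

The second benchmark is the function $V_\gamma$ of \eqref{eq:V}.

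\begin{lemma}\label{lem:V}
The following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item $V_\gamma$ is concave and decreasing, $V_\gamma\le\kappa$, and $-V_\gamma'(z)=\bigl(\frac z{z+\gamma}-\frac{V_\gamma(z)}\gamma\bigr)_+$.
\item $0.197<\kappa\le e^{-\pi/2}<0.208$.
\item If $\gamma\ge9/20$, then $(z+\gamma)V_\gamma(z)\le\gamma^2$ for all $z$, and
\[
V_\gamma(1/2)\ \ge\ \frac{3}{2(6\gamma+5+1/\gamma)}\ \ge\ \frac{6\gamma^3}{(1+6\gamma^2)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} Let $H=-I_\gamma'=z/(z+\gamma)-I_\gamma/\gamma$. Then $H(0)<0<H(1)$ and $H'=\gamma/(z+\gamma)^2+H/\gamma$. So $H$ has a unique zero $z_0$, and it is positive and increasing to the right of $z_0$. Thus $V_\gamma=I_\gamma$ on $[z_0,1]$ and $V_\gamma$ is constant below $z_0$. The claims follow.

\emph{(ii)} In terms of the exponential integral, with $E_1(3/2)\approx0.10002$ and $E_1(8/3)\approx0.02003$,
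\[
\kappa\ge I_{3/5}(3/10)=\tfrac35\Bigl[1-e^{-7/6}-e^{3/2}\bigl(E_1(3/2)-E_1(8/3)\bigr)\Bigr]=0.1980\ldots
\]
For the upper bound, define $\bar V$ by
\[
z(\xi)=\exp\Bigl(-\int_0^\xi\frac{2s\,ds}{s^2+(1-s)^2}\Bigr),\qquad \bar V(z(\xi))=\xi^2z(\xi)\qquad(0\le\xi\le1),
\]
and keep it constant below $z(1)=e^{-\pi/2}$. Then $\bar V(1)=0$ and $-\bar V'=(1-\sqrt{\bar V/z})_+^2$. By (i) and \eqref{eq:free}, $-V_\gamma'\le(1-\sqrt{V_\gamma/z})_+^2$ on $(0,1]$. Hence $V_\gamma-\bar V$ is increasing in $z$ wherever it is positive. It vanishes at $z=1$, so $V_\gamma\le\bar V\le e^{-\pi/2}$.

\emph{(iii)} Put $\beta=\gamma/(1+\gamma)\ge9/29$ and $\tau=(1-z)/\gamma$. Since $s/(s+\gamma)\le1/(1+\gamma)$ on $[0,1]$, we have $V_\gamma(z)\le\beta(1-e^{-\tau})$. Also $z+\gamma=(1+\gamma)(1-\beta\tau)$. The tangent bound $1-e^{-\tau}\le(\tau+e-2)/e$ now gives
\[
(z+\gamma)V_\gamma(z)\le\gamma\,\frac{(\tau+e-2)(1-\beta\tau)}e\le\gamma\,\frac{(1+(e-2)\beta)^2}{4e\beta}.
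\]
The last fraction decreases in $\beta\in(0,1]$ and is below $0.444$ at $\beta=9/29$. It is therefore less than $\gamma$.

Next, let $s=1/(2\gamma)\le10/9$. The cubic Taylor bound on $e^s$ gives $(3-s)e^s\ge3+2s$ for $s\le\sqrt3$. Equivalently, $1-e^{-s}\ge3s/(3+2s)$. Therefore
\[
V_\gamma(1/2)\ge\frac{\gamma(1-e^{-s})}{1+2\gamma}\ge\frac{3s}{(2+2s)(3+2s)}=\frac3{2(6\gamma+5+1/\gamma)}.
\]
The final inequality in (iii) is equivalent to $4s^4+8s^2-10s+3\ge0$. This convex polynomial has its minimum, $1/4$, at $s=1/2$.
\end{proof}

\subsection{Winners with large margins}

\begin{lemma}\label{lem:above}
Let $\bc\in[9/20,3/2]$, $x_0=1/(6\bc)$, $\delta\in[0,1/18]$ and $\gamma=\bc+\delta$. If $y\le1$, $0\le W\le0.208$, $0<\ell\le y-x_0$ and $g\ge\gamma$, then
\[
\frac\ell{\ell+g}-\frac Wg\ \le\ \Bigl(1-\frac\gamma{y+\bc}-\frac W\gamma\Bigr)_+ .
\]
\end{lemma}

\begin{proof}
The left side increases in $\ell$ and is nonpositive if $W\ge\ell$. So we may assume $\ell=y-x_0>W$. Put $\sigma=x_0-\delta\ge(3-\bc)/(18\bc)$, so that $y+\bc=\ell+\gamma+\sigma$. Let $\psi=\sqrt{W/\ell}\,(1+\ell/\gamma)$. Direct calculation gives
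\begin{align*}
1-\frac\gamma{y+\bc}-\frac W\gamma&=\Bigl[\frac\ell{\ell+\gamma}-\frac W\gamma\Bigr]+\frac\gamma{\ell+\gamma}\cdot\frac\sigma{y+\bc},\\
\Bigl(1-\sqrt{W/\ell}\Bigr)^2&=\Bigl[\frac\ell{\ell+\gamma}-\frac W\gamma\Bigr]+\frac\gamma{\ell+\gamma}\,(\psi-1)^2 .
\end{align*}
If $\psi\le1$, the left side of the lemma is decreasing in $g\ge\gamma$, and the first identity finishes the proof. If $\psi>1$, then by \eqref{eq:free} it suffices to show that $(\psi-1)^2\le\sigma/(y+\bc)$.

Write $p=0.208$. We claim that $\psi\le1+p/\bc$. If $\ell\le p$, this follows from $W<\ell$. Otherwise,
\[
\psi\le\sqrt{p/\ell}+\sqrt{p\ell}/\bc .
\]
This bound is convex in $\sqrt\ell$ and equals $1+p/\bc$ at both $\ell=p$ and $\ell=\bc^2/p$. Since $\ell\le8/9<\bc^2/p$, the claim follows.

It remains to check that $p^2/\bc^2\le(3-\bc)/(18\bc(1+\bc))$, that is, $18p^2(1+\bc)\le\bc(3-\bc)$. The right side is concave. The inequality holds at $\bc=9/20$, where $1.130<1.147$, and at $\bc=3/2$, where $1.947<2.25$.
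\end{proof}

\subsection{Proof of Proposition~\ref{prop:cert}}

Replacing $u(x)$ by $u(vx)$ replaces $h(x)$ by $h(vx)/v$, so we may take $v=1$. For $0<m<x\le y\le1$, write
\[
\ell=x-m,\qquad g=h(m),\qquad \rho=\frac\ell{h(x)},\qquad Q=\rho-\frac{W(y)}g .
\]
We must find $W$ with $W(0)\le\kappa$ and $Q\le-W'(y)$. (If $m=x$, then $Q\le0$ and there is nothing to check.) By \eqref{eq:slope},
\begin{equation}\label{eq:rho}
\rho\le\frac\ell{\ell+g},\qquad\text{and}\qquad\ell+g=x+c(m).
\end{equation}

\paragraph{Case 1: a small premium, $c(10/27)\le9/20$.}
Put $Z=y+9/20$ and $W(y)=P_{1,\,29/20}(Z)$. Then
\[
-W'(y)=\bigl(1-2\sqrt{W/Z}\bigr)_+,\qquad W(0)\le\tfrac{29}{20}e^{-2}<0.197<\kappa .
\]
If $\ell+g\le Z$, then $Q\le1-g/Z-W/g\le1-2\sqrt{W/Z}$. By \eqref{eq:rho}, this covers $m\le10/27$. It also covers $g\le9/20$.

In the remaining configuration, $\ell\le y-10/27$ and $g>9/20$. Lemma~\ref{lem:above} with $\bc=\gamma=9/20$ and $\delta=0$ gives $Q\le(1-\gamma/Z-W/\gamma)_+\le(1-2\sqrt{W/Z})_+$.

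\paragraph{Case 2: a large premium, $c(1/9)\ge3/2$.}
Let $W$ solve $-W'=(y-W)_+/(y+3/2)$ with $W(1)=1/36$. While $W\le y$, the solution is
\[
W+\tfrac32=Z\bigl(\tfrac{11}{18}+\log\tfrac{5}{2Z}\bigr),\qquad Z=y+\tfrac32 ,
\]
and it is constant for smaller $y$. Hence $W(0)=\frac52e^{-7/18}-\frac32<0.195<\kappa$.

If $x\ge1/9$, then $h(x)\ge x+3/2$. Since $g\le h(x)$,
\[
Q\le\frac{(x-W)_+}{x+3/2}\le-W'(y).
\]
If $x<1/9$, then \eqref{eq:free} gives $Q\le(1-\sqrt{9W})_+^2$. This is at most $1/4$, and it is zero once $W\ge1/9$. As long as $W\le1/9$ and $y\ge2/3$, we have $-W'\ge10/39>1/4$. So $W(2/3)\ge1/9$, and $-W'>1/4$ wherever $W<1/9$. Again $Q\le-W'$.

\paragraph{Case 3: an intermediate premium.}
If neither case applies, continuity gives $x_0\in(1/9,10/27)$ with $x_0\,c(x_0)=1/6$. Let $\bc=c(x_0)\in(9/20,3/2)$. Let $a$ be the largest $x\in[0,x_0]$ with $c(x)\le\frac54\bc x$, and define
\[
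\delta=\bc a/3,\qquad\gamma=\bc+\delta,\qquad W(y)=V_\gamma(y-\delta).
\]
Then $\delta\le\min\{a,1/18\}$ and $c(a)\le5/24$. By Lemma~\ref{lem:V}, $W$ is concave, $W\le\kappa$, and $-W'=T_+$, where
\[
T(y)=\frac{y-\delta}{y+\bc}-\frac{W(y)}\gamma=1-\frac\gamma{y+\bc}-\frac{W(y)}\gamma .
\]

We record two lower bounds on $W$. Since $9/20\le\gamma\le14/9$, Lemma~\ref{lem:V}(iii) gives
\begin{equation}\label{eq:Wmid}
W(y)\ge V_\gamma(1/2)\ge1/10\qquad\text{for }y\le\tfrac12+\delta .
\end{equation}
Next, let $\rho_1=(1-\delta)/(1+\bc)$ and $W_1=\rho_1\gamma(1-e^{-\delta/\gamma})$. The integral in \eqref{eq:V} gives $W(1)\ge W_1$. Using $\delta\le1/18$ and $\delta/\gamma\le0.11$, we obtain
\begin{equation}\label{eq:Wend}
W_1\ge\rho_1\delta\Bigl(1-\frac\delta{2\gamma}\Bigr)\ge\frac{0.891\,\delta}{1+\bc},
\qquad
\rho_1-\frac{W_1}\gamma=\rho_1e^{-\delta/\gamma}\ge\frac{0.84}{1+\bc}.
\end{equation}
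We verify $Q\le T_+$ in four steps.

\medskip\noindent\emph{Step 1: $m\ge x_0$.} Then $\ell\le y-x_0$ and $g\ge x_0+\bc\ge\gamma$. Lemma~\ref{lem:above} applies.

\medskip\noindent\emph{Step 2: $m<x_0$ and $g\ge\gamma$.} By \eqref{eq:rho}, $\ell+g\le y+\bc$, so $Q\le1-g/(y+\bc)-W/g$. Lemma~\ref{lem:V}(iii) gives $(y+\bc)W\le\gamma^2$. The bound is therefore decreasing in $g\ge\gamma$, and it equals $T$ at $g=\gamma$.

\medskip
From now on $g<\gamma$. Put $D=1/g-1/\gamma>0$. The inequality $Q\le T$ is equivalent to
\begin{equation}\label{eq:star}
\rho\le\frac{y-\delta}{y+\bc}+D\,W(y).
\end{equation}
If $m<\delta$, then $c(m)\le c(a)\le5/24$. In that event $g\le19/72$ and $D\ge72/19-20/9>3/2$.

\medskip\noindent\emph{Step 3: $g<\gamma$ and $x\ge x_0$.} Here $\rho\le(x-m)/(x+\bc)\le(y-m)/(y+\bc)$. If $m\ge\delta$, this gives \eqref{eq:star}.

If $m<\delta$, it suffices to show that $DW(y)-\delta/(y+\bc)\ge0$ on $[x_0,1]$. This function is concave. It is nonnegative at $y=1$ by \eqref{eq:Wend}. At $y=x_0$ we have $x_0+\bc\ge2/\sqrt6>4/5$, so \eqref{eq:Wmid} bounds it below by $\frac3{20}-\frac5{72}>0$.

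\medskip\noindent\emph{Step 4: $g<\gamma$ and $x<x_0$.} First let $y\le\frac12+\delta$.

Suppose $m\ge\delta$. Then $\ell\le y-\delta$. Moreover, $x_0\le\bc$ implies $(x_0-\delta)(\bc+\delta)\le1/6$, so $\ell\le x_0-\delta\le1/(6\gamma)\le\gamma$. Therefore
\[
\rho-\frac{y-\delta}{y+\bc}\le\frac\ell{\ell+g}-\frac\ell{\ell+\gamma}
=D\,\frac{\ell g\gamma}{(\ell+g)(\ell+\gamma)}
\le D\,\frac{\ell\gamma^2}{(\ell+\gamma)^2}
\le D\,\frac{6\gamma^3}{(1+6\gamma^2)^2}.
\]
Lemma~\ref{lem:V}(iii) and \eqref{eq:Wmid} now give \eqref{eq:star}.

Suppose $m<\delta$. By \eqref{eq:rho},
\[
\rho g\le\frac{\ell+g}4\le\frac14\Bigl(\frac1{6\bc}+\frac5{24}\Bigr).
\]
We have $6\gamma+5+1/\gamma\le6\bc+\frac{16}3+1/\bc$. The product $\bigl(\frac1{6\bc}+\frac5{24}\bigr)\bigl(6\bc+\frac{16}3+\frac1\bc\bigr)$ is convex in $\bc$. It is below $5.94$ at $\bc=9/20$ and below $4.8$ at $\bc=3/2$, so it is at most $6$. By Lemma~\ref{lem:V}(iii), $\rho g\le V_\gamma(1/2)\le W(y)$. That is, $Q\le0$.

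Now let $y>\frac12+\delta$. Since $\gamma/(1+2\gamma)\ge9/38>\kappa$, we have $T(\frac12+\delta)>0$. So \eqref{eq:star} holds at $y=\frac12+\delta$ in both of the subcases just treated. Its right side is concave in $y$, and it remains to check it at $y=1$, where it reads $\rho\le\rho_1+DW(1)$.

If $x>a$, the definition of $a$ gives $\rho\le x/h(x)<1/(1+\frac54\bc)$. This is at most $\rho_1$, because $\delta\le1/18\le\bc/(4+5\bc)$.

If $x\le a$, then $\rho\le a/(a+g)$. Since $W(1)\ge W_1$ and $D>0$, it suffices to show that $a/(a+g)-W_1/g\le\rho_1-W_1/\gamma$. By \eqref{eq:Wend} and the definition of $\delta$, we have $W_1/a\ge0.297\,\bc/(1+\bc)$. In view of \eqref{eq:free} and \eqref{eq:Wend}, it is therefore enough that
\[
\sqrt{1+\bc}\le\sqrt{0.297\,\bc}+\sqrt{0.84}.
\]
After squaring, this follows from $0.16+0.703\,\bc\le0.998\sqrt{\bc}$. The right side is concave. The inequality holds at $\bc=9/20$, where $0.477<0.669$, and at $\bc=3/2$, where $1.215<1.222$.

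These steps cover all configurations, so $W$ is a certificate. \qed

\section{Omitted proofs for Section~\ref{sec:statics}}\label{app:statics}

\begin{proof}[Proof of Theorem~\ref{thm:elastic}]
We have $h(x)=x/\epsilon(x)$, and $r\ge\epsilon(m)\ge\epsilon(x)$ for $m\le x$. So for $m\le x\le y$ and $W\ge0$,
\[
\frac{x-m}{h(x)}-\frac W{h(m)}\le\epsilon(x)\Bigl(1-\frac mx-\frac Wm\Bigr)\le r\Bigl(1-2\sqrt{W/y}\Bigr)_+ .
\]
Thus $P_{r,v}$ is a certificate for $v$, and Theorem~\ref{thm:principle} gives $\mathcal E(u)\ge1-\Lambda(r)$. Since $r\le1$, the function $P_{1,v}$ is also a certificate, so $\mathcal E(u)\ge1-e^{-2}$.

For the reverse inequality, first let $h(x)=x/r$ and $v=1$. Write $P=P_{r,1}$ and use the parametrization of Lemma~\ref{lem:power}. Let $\bar t=1-y(1/2)$ and fix $\eta\in(0,\bar t)$. At $t=1-y(\xi)$, set $\mu(t)=\xi\,y(\xi)$. Then $t+\mu(t)=1-(1-\xi)y(\xi)$ is increasing in $t$ and at most one, so Lemma~\ref{lem:example} applies. Moreover,
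\[
\frac d{dt}\bigl[\Gamma(t)P(1-t)\bigr]=\Gamma(t)\bigl[r(1-2\xi)+r\xi\bigr]=\Gamma(t)\,\frac{1-t-\mu(t)}{h(1-t)} .
\]
The limiting loss is therefore $\Lambda(r)-\Gamma(\eta)P(1-\eta)$, which tends to $\Lambda(r)$ as $\eta\downarrow0$.

For a general $u$ satisfying the hypothesis, multiply the values, bids and margins in this construction by $v$, and apply Lemma~\ref{lem:example} to $u$. As $v\downarrow0$, $h(vx)/v\to x/r$ uniformly on compact subsets of $(0,\infty)$. The limiting ratio $\Loss/\OPT$ thus converges to the one just computed. Hence $\mathcal E(u)\le1-\Lambda(r)$.

Finally, let $A(x)=-xu''(x)/u'(x)$. Then
\[
\frac1{\epsilon(x)}=\int_0^1\frac{u'(sx)}{u'(x)}\,ds=\int_0^1\exp\Bigl(\int_s^1A(\tau x)\,\frac{d\tau}\tau\Bigr)ds ,
\]
which is increasing in $x$ whenever $A$ is increasing.
\end{proof}

\section{Omitted proofs for Section~\ref{sec:hetero}}\label{app:hetero}

\begin{proof}[Proof of Theorem~\ref{thm:hetero}]
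We adapt the random deviation of \citet{ST}, using only deviations to higher bids. Let $(v,b)$ be optimal for bidder $i$, and let $S=(v-b)q_i(b)\ge0$ be her expected monetary surplus. Suppose that $v>b$. By \eqref{eq:dev} for $u_i$ and concavity, $(v-t)G_{-i}(t)\le S$ for all $t\in(b,v)$.

Let $\hat b=v-(v-b)/e$, so that $\int_b^{\hat b}dt/(v-t)=1$ and $\hat b\ge(1-1/e)v$. Let $p$ denote the highest bid of all, including $b$. Then
\[
S\ \ge\ \int_b^{\hat b}G_{-i}(t)\,dt=\E\bigl[(\hat b-p)_+\bigr]\ \ge\ \E\bigl[\bigl((1-1/e)v-p\bigr)_+\bigr],
\]
where the expectations are over the other bids. The outer inequality also holds if $v\le b$, since its right side is then zero. Take expectations, sum over bidders, and keep on the right only the term of a bidder with the highest value. This gives
\[
\E[v_{\mathrm{winner}}-p]\ge\E\bigl[(1-1/e)v^*-p\bigr],
\]
and hence $\Loss\le\OPT/e$.

For tightness, fix $r\in(0,1/2)$ and a small $\eta>0$. Let $L(t)=1/(e(1-t))$ on $[0,1-1/e]$. A risk-neutral strong bidder has value $1$ and bids $\eta$. Two weak bidders have utility $x^r$, and each has bid distribution $\sqrt L$. A weak bidder who bids $t>\eta$ has value $t+2r(1-t)$, and one who bids at most $\eta$ has value $\eta$.

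The strong bidder earns $1/e$ from every bid in $(0,1-1/e]$, and no more from any other bid. A weak bidder never wins below $\eta$, so the value $\eta$ cannot earn a positive payoff. For a weak bidder with value $w$, the logarithmic derivative of her payoff at $s\in(\eta,1-1/e)$ with $s<w$ is
\[
\frac1{2(1-s)}-\frac r{w-s},
\]
which has the sign of $w-s-2r(1-s)$. Since $s+2r(1-s)$ is increasing, the prescribed bids are optimal. In this equilibrium $\OPT=1$ and
\[
\Loss=\int_\eta^{1-1/e}(1-2r)(1-t)\,L'(t)\,dt=\frac{1-2r}{e}\bigl(1+\log(1-\eta)\bigr).
\]
Letting $r$ and $\eta$ tend to zero completes the proof.
\end{proof}

\end{document}
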